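# Chiral differential operators via the Cauchy kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbounov, Gwilliam and Williams proved that the curved $\beta\gamma$ system with target $X$ can be quantized once $\mathrm{ch}_2(X)$ is trivialized, that its observables recover the chiral differential operators on $X$, and that its partition function is the Witten class. We give a short proof. The propagator is a truncated Cauchy kernel, and scale invariance reduces the anomaly to the identity $\bar\partial(z^{-2})=-\partial\delta$. The comparison with vertex algebras is one integration by parts.

## Introduction

The curved $\beta\gamma$ system is the field theory of holomorphic maps $\gamma$ from a Riemann surface to a complex manifold $X$, paired with one-forms $\beta$ valued in $\gamma^*T^*X$. Chiral differential operators (CDOs) are sheaves of vertex algebras on $X$, introduced in [MSV, BD]. By [GMS] they correspond to trivializations $\alpha$ of $\mathrm{ch}_2(X)\in H^2(X,\Omega^2_{cl})$.

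Witten [Wit] and Nekrasov [Nek] argued that CDOs are the perturbative operators of the field theory. Costello [C2] constructed its Batalin–Vilkovisky (BV) quantization. Gorbounov, Gwilliam and Williams [GGW] then showed that the quantum observables recover the CDOs.

This paper gives a new proof of the two main theorems of [GGW]. Let $W$ be the Lie algebra of formal vector fields on the $n$-disk. Call a quantization *invariant* if it is preserved by the affine group $\mathrm{Aff}(\mathbb C)$ of the source and has weight one when $\beta$ and $\hbar$ are rescaled together. As in [GGW], uniqueness refers to invariant quantizations.

**Theorem A.** *The $W$-equivariant formal $\beta\gamma$ system has anomaly $4\pi^2\mathrm{ch}_2\in C^2(W;\widehat\Omega^2_{cl})$, whose class is nonzero for $n\ge2$. This cocycle defines an extension $\widetilde W$ over which it is exact. The space of invariant $\widetilde W$-equivariant quantizations is contractible. On every elliptic curve, the partition function is cohomologous to the formal Witten class.*

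**Theorem B.** *Let $X$ be a complex $n$-manifold.*

1. *The space of invariant quantizations of the curved $\beta\gamma$ system is equivalent to the space of trivializations $\alpha$ of $\mathrm{ch}_2(X)$.*
2. *The factorization algebra $\mathrm{Obs}_{X,\alpha}$ determines a sheaf of vertex algebras $\mathrm{Vert}(\mathrm{Obs}_{X,\alpha})$. At $\hbar=1$ it is isomorphic to $\mathrm{CDO}_{X,\alpha}$, naturally in $\alpha$.*
3. *The partition function is the Witten class of $X$.*

The proof rests on three observations.

- Take the propagator to be $\chi/z$, where $\chi$ is a radial bump function equal to $1$ near the origin. Then all self-contractions vanish, and wheels with three or more vertices converge absolutely.
- The invariant local functionals form a two-term complex. This classifies the quantizations, and it shows for degree reasons that only diagrams with two vertices can be anomalous.
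- With this propagator, elements of the vertex algebra are observables as they stand. A Ward identity then computes the action of $\widetilde W$ on all of them at once.

We take as known the free $\beta\gamma$ vertex algebra (§1), the basic facts of formal geometry (§2), and the general construction of observables from a quantization (§5). We use no result of [GGW] and no earlier computation of the anomaly or of the deformation complex.

### Overview

Part I recalls CDOs. Part II quantizes the theory and proves everything except Theorem B(2). Part III compares the two constructions and ends with a discussion of earlier work.

# Part I: Chiral differential operators

## 1. The $\beta\gamma$ vertex algebra and its symmetries

Let $t^1,\dots,t^n$ be coordinates on the formal disk and $\widehat\Omega^m$ its $m$-forms. Write $D\xi$ for the Jacobian matrix of $\xi\in W$ and $\mathcal L_\xi$ for the Lie derivative. The cocycle
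$$\tau(\xi,\zeta)=\operatorname{tr}(dD\xi\wedge dD\zeta)\in\widehat\Omega^2_{cl}$$
is $GL_n$-invariant and vanishes if either argument is affine. It defines the extension $\widetilde W=W\oplus\widehat\Omega^2_{cl}$. (The cocycle in [GGW] is $-\tau$; negating two-forms identifies the two extensions.)

Let $V$ consist of expressions that are power series in the $\gamma^i$ and polynomial in $\partial^m\gamma^i$ $(m\geq1)$ and $\partial^m\beta_i$ $(m\ge0)$. Giving $\partial$ and $\beta$ conformal weight one, we have $V=\bigoplus_\nu V_\nu$. Each $u\in V$ defines a function $u(z)$ of the jets at $z$ of fields $\gamma,\beta$.

The vertex operator on $V[\hbar]$ is given by Wick's formula. To compute $Y(u,z)v=\sum u_{(m)}v\,z^{-m-1}$, sum over all sets of contractions between $u(z)$ and $v(0)$, using
$$\beta_i(z)\gamma^j(w)\mapsto\frac{\hbar\,\delta_i^j}{z-w},$$
and expand at $z=0$. At $\hbar=1$ this is the formal $\beta\gamma$ vertex algebra of [MSV]. There is a second grading, the *scaling weight*, in which $\beta$ and $\hbar$ have weight one.

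For $\xi\in W$ and $\eta=d\vartheta\in\widehat\Omega^2_{cl}$, put
$$j_\xi=\xi^i(\gamma)\beta_i,\qquad j_\eta=\vartheta_l(\gamma)\partial\gamma^l,\qquad \rho(\xi+\eta)=\hbar^{-1}(j_\xi+\hbar j_\eta)_{(0)}.$$
Modulo total derivatives, Wick's formula gives
$$(j_\xi)_{(0)}j_\zeta=\hbar\,(j_{[\xi,\zeta]}+\hbar j_{\tau(\xi,\zeta)}),\qquad (j_\xi)_{(0)}j_\eta=\hbar j_{\mathcal L_\xi\eta},\qquad (j_\eta)_{(0)}j_{\eta'}=0.$$
Hence $\rho$ is an action of $\widetilde W$ by derivations preserving both gradings. This is the action of [MSV, §5.1].

**Lemma 1.1.** *In continuous cohomology, $H^0(\widetilde W;\widehat\Omega^2_{cl})=H^1(\widetilde W;\widehat\Omega^2_{cl})=0$. For $n\ge2$, the class of $\tau$ in $H^2(W;\widehat\Omega^2_{cl})$ is nonzero.*

*Proof.* For $n=1$ the module is zero, so let $n\ge2$. Grade everything by the Euler field $e$. Two-forms have weight at least $2$, so $e$ acts invertibly on them and $H^0=0$.

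Let $c$ be a $1$-cocycle. Subtracting a coboundary, we may assume $c(e)=0$. Then $c$ preserves weights, so it vanishes in weights at most $1$. In particular it vanishes on $\mathfrak{gl}_n$ and is therefore $\mathfrak{gl}_n$-equivariant.

In weight $2$, with $T=\mathbb C^n$, it is a map $(S^3T^*\otimes T)\oplus\Lambda^2T^*\to\Lambda^2T^*$. The first summand does not contain $\Lambda^2T^*$. So $c$ is zero there and is a scalar $\lambda$ on the second summand. The cocycle identity for $\xi=(t^1)^2\partial_1$ and $\zeta=t^1t^2\partial_1$ gives
$$0=\lambda\tau(\xi,\zeta)=2\lambda\,dt^1dt^2,$$
so $\lambda=0$.

If $y$ has weight at least $3$, then $\mathcal L_{\partial_i}c(y)=c([\partial_i,y])=0$ by induction. So $c(y)$ has constant coefficients and weight at least $3$, and it vanishes.

Finally, a splitting of the extension would give a $1$-cocycle equal to the identity on $\widehat\Omega^2_{cl}$, where all coboundaries vanish. ∎

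## 2. Gelfand–Kazhdan descent

A *base* is a commutative dg algebra $A$ with an element $\omega=\sum\omega^a\xi_a\in A^1\otimes W$ satisfying $d\omega+\frac12[\omega,\omega]=0$. Here $\xi_a$ runs over the monomial vector fields, and tensor products are completed. Our bases are $C^*(W)$ and $C^*(\widetilde W)$ with their tautological elements, and the smooth forms on a manifold. Every $\omega$ is the image of the tautological element under a map $C^*(W)\to A$. For a $W$-module $\mathcal T$, the operator $\nabla=d+\mathcal L_\omega$ is a differential on $A\otimes\mathcal T$.

With values in $\widehat\Omega^{-*}=\bigoplus\widehat\Omega^m[m]$, define
$$\mathrm{At}=\sum\omega^a\,dD\xi_a,\qquad \mathrm{ch}_m=\frac{\operatorname{tr}\mathrm{At}^m}{(-2\pi i)^m\,m!}.$$
Writing $\tau(\omega,\omega)=\sum\omega^a\omega^b\tau(\xi_a,\xi_b)$, we have $\operatorname{tr}\mathrm{At}^2=-\tau(\omega,\omega)$. Hence $\frac12\tau(\omega,\omega)=4\pi^2\mathrm{ch}_2$. A *trivialization* of $\mathrm{ch}_2$ is an element $\alpha\in A^1\otimes\widehat\Omega^2_{cl}$ with
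$$\nabla\alpha+\tfrac12\tau(\omega,\omega)=0.\tag{2.1}$$
This equation says exactly that $\widetilde\omega=\omega+\alpha$ is flat as an element of $A^1\otimes\widetilde W$. Over $C^*(\widetilde W)$, the projection onto $\widehat\Omega^2_{cl}$ is a trivialization.

We recall the following from formal geometry [GK, Kap, BK]. A formal exponential on $X$ equips the frame bundle $\mathrm{Fr}_X$ with a flat $GL_n$-equivariant $\omega$ such that $\iota_x\omega=x$ for $x\in\mathfrak{gl}_n$. Write $\Omega^*(X;\mathcal T)$ for the basic forms with values in $\mathcal T$. If $\mathcal T$ is a module of formal tensor fields, this is the de Rham complex of a jet bundle. It is then a fine resolution of the corresponding sheaf of holomorphic tensors.

By the formal Poincaré lemma, $\Omega^*(X;\widehat\Omega^2_{cl})$ likewise resolves $\Omega^2_{cl}$. Adding the de Rham differential of the disk to $\nabla$ gives a connection on the jets of $T_X$ with curvature $\pm\mathrm{At}$. So the cocycles $\mathrm{ch}_{2m}$ are Chern–Weil representatives of $\mathrm{ch}_{2m}(X)$, and a trivialization of $\mathrm{ch}_2(X)$ is a basic solution of (2.1).

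**Definition 2.1.** The sheaf $\mathrm{CDO}_{X,\alpha}$ consists of the flat sections of $\mathrm{Fr}_X\times^{GL_n}V$ for the connection $d+\rho(\widetilde\omega)$, at $\hbar=1$.

*Remark.* In [GGW], a trivialization is given as a Dolbeault cochain and then converted into such a connection $\widetilde\omega$. Our arguments apply to every flat lift $\widetilde\omega$ of $\omega$, so the conversion plays no role here.

# Part II: The curved $\beta\gamma$ system and its quantization

## 3. The classical theory and its deformations

### 3.1. Fields

Write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. Integrals, convolutions and the delta function are taken with respect to Lebesgue measure divided by $\pi$, so that $\bar\partial(1/z)=\delta$. (This normalization replaces the value $\hbar=2\pi i$ of [GGW] by $\hbar=1$.)

The fields are $\Omega^{0,*}(\mathbb C)^n\oplus\Omega^{1,*}(\mathbb C)^n$. They have coordinates $\gamma^i(z),\beta_i(z)$ of degree $0$, and coordinates $\gamma_1^i(z),\beta_{1,i}(z)$ of degree $-1$ for their $d\bar z$-parts.

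A *functional* is a power series in these coordinates with distributional kernels and coefficients in $A[[\hbar]]$. Its *order* is its degree in $A$. A *component* is a term of fixed order, power of $\hbar$ and Taylor degree. Support and convergence are always meant componentwise. A functional is *$\beta$-free* if it involves neither $\beta$ nor $\beta_1$.

The free action $\int\beta\bar\partial\gamma$ acts by the odd derivation $s$ with $s\gamma_1=\bar\partial\gamma$ and $s\beta_1=\bar\partial\beta$. For $u\in V$, let $u^{(1)}$ be its image under the odd derivation $\gamma\mapsto\gamma_1$, $\beta\mapsto\beta_1$. Then $su^{(1)}=\bar\partial u$. Put
$$I_\xi=\int j_\xi^{(1)},\qquad J(\eta)=\int j_\eta^{(1)}=\int\eta_{kl}(\gamma)\,\gamma_1^k\,\partial\gamma^l,$$
where $\eta=\frac12\eta_{kl}dt^kdt^l$. The classical interaction is
$$I=\sum\omega^aI_{\xi_a}=\int\big(\beta B-\beta_1\,\omega(\gamma)\big),\qquad M=\sum\omega^aD\xi_a(\gamma),\qquad B=M\gamma_1.$$
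We also use the matrix $N=\partial B/\partial\gamma$. The entries of $B$ and $N$ are even and those of $M$ are odd. Note that $sN=-\bar\partial M$.

### 3.2. Cutoffs

A *cutoff* is a smooth, radial, compactly supported function $0\le\chi\le1$ that equals $1$ near $0$. Let $r_\chi$ be the radius of its support, and set
$$p=\chi/z,\qquad K=-\bar\partial\chi/z,\qquad\text{so that}\qquad\bar\partial p=\delta-K.$$
The function $K$ is smooth and radial, has integral $1$, and vanishes near $0$.

For a smooth kernel $g$, let $\partial_g$ be the second-order operator that contracts $\beta_i(z)\gamma^j(w)$ to $\delta_i^jg(z-w)$. The BV Laplacian is $\Delta_\chi=[s,\partial_{1/z-p}]$. It contracts
$$\beta(z)\gamma_1(w)\mapsto K(z-w),\qquad\beta_1(z)\gamma(w)\mapsto-K(z-w).$$
Put $Q_\chi=d+s+\hbar\Delta_\chi$, where $d$ is the differential of $A$. For two cutoffs,
$$e^{\hbar\partial_{p'-p}}Q_\chi=Q_{\chi'}e^{\hbar\partial_{p'-p}}.\tag{3.1}$$

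Let $\{-,-\}_\chi$ be the bracket of $\Delta_\chi$. Replacing $K$ by $\delta$ gives the classical bracket, and $\{I,-\}_0=\mathcal L_\omega$ is the action of vector fields on the fields. Flatness of $\omega$ is the classical master equation. Write $Q_{cl}=d+s+\mathcal L_\omega$.

**Definition 3.1** ([C1], [CG2]). A *quantization* is a family $I'[\chi]$ of degree zero functionals, modulo constants, with the following properties.

1. Modulo $\hbar$, $I'[\chi]$ is the sum of trees with vertices $I$ and edges $p$.
2. (Flow) $e^{I'[\chi']/\hbar}=e^{\hbar\partial_{p'-p}}e^{I'[\chi]/\hbar}$.
3. (Locality) Each component of $I'[\chi]$ is supported within a bounded multiple of $r_\chi$ of the small diagonal.
4. (Master equation) $Q_\chi e^{I'[\chi]/\hbar}=0$.

*Remark.* The definition in [CG2] uses all parametrices. Each of our kernels $p$ is $\partial$ of a compactly supported radial function that equals $\log|z|^2$ plus a constant near $0$, so it comes from a parametrix. Any other propagator differs from $p$ by a smooth kernel, and the flow then determines the interaction there. The smoothness of first derivatives required in [CG2] is automatic for translation-invariant kernels with the support property (3).

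### 3.3. The deformation complex

Let $\mathrm{Def}$ be the complex of $\beta$-free, $\mathrm{Aff}(\mathbb C)$-invariant scalar functionals that have no constant term and are supported on the small diagonal. Its differential is $s$.

**Proposition 3.2.** *The complex $\mathrm{Def}$ lies in degrees $-1$ and $0$, and there is an exact sequence of $W$-modules*
$$0\to\widehat\Omega^2_{cl}\xrightarrow{J}\mathrm{Def}^{-1}\xrightarrow{s}\mathrm{Def}^0\to0.$$

*Proof.* A translation-invariant kernel on the diagonal is the integral of a differential polynomial with constant coefficients. Consider a monomial with $a$ derivatives $\partial$, $b$ derivatives $\bar\partial$ and $c$ factors $\gamma_1$. Under $z\mapsto\lambda z$, its integral scales by $\lambda^{a-1}\bar\lambda^{b+c-1}$. Invariance forces $a=1$ and $b+c=1$.

After integration by parts, the elements of degree $-1$ and $0$ are therefore
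$$\int f_{kl}(\gamma)\gamma_1^k\partial\gamma^l\qquad\text{and}\qquad\int f_{kl}(\gamma)\bar\partial\gamma^k\partial\gamma^l.$$
The first determines the tensor $f$, vector fields act on it by Lie derivative, and $s$ sends it to the second. The Euler–Lagrange expression of the second is
$$-(f_{ml}+f_{lm})\,\partial\bar\partial\gamma^l+(\partial_mf_{kl}-\partial_kf_{ml}-\partial_lf_{km})\,\bar\partial\gamma^k\partial\gamma^l.$$
It vanishes exactly when $f$ is a closed two-form. ∎

The sequence splits $GL_n$-equivariantly in each Taylor degree. So $J:A\otimes\widehat\Omega^2_{cl}[1]\to(A\otimes\mathrm{Def},Q_{cl})$ is a quasi-isomorphism, and the same holds for basic forms on $\mathrm{Fr}_X$.

## 4. Equivariant quantization

### 4.1. The effective interaction

For an odd kernel $g$, solve
$$\Gamma_g=\gamma-g*B(\Gamma_g)$$
by recursion on the order. Write $F\circ\Gamma_g$ for the result of substituting $\Gamma_g$ for $\gamma$ in $F$. This substitution is invertible, with inverse $\gamma\mapsto\gamma+g*B(\gamma)$.

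Each vertex of $I$ has at most one $\beta$ leg. A connected graph is therefore a rooted tree or a wheel with trees attached, and the trees sum to $\Gamma_g$. So for smooth compactly supported odd $g$ and $\beta$-free $F$,
$$e^{\hbar\partial_g}\big(Fe^{I/\hbar}\big)=\big(Fe^{I/\hbar+\mathrm{Wh}_g}\big)\circ\Gamma_g,\qquad \mathrm{Wh}_g=\sum_{m\ge1}\frac{(-1)^m}{m}\operatorname{Tr}(gN)^m.\tag{4.1}$$
Here $gN$ is multiplication by $N$ followed by convolution with $g$, and the trace is the cyclic integral of the kernels. This is the Lagrange inversion formula.

Put $\chi_\epsilon(z)=\chi(z/\epsilon)$ and $g_\epsilon=(\chi-\chi_\epsilon)/z$.

**Lemma 4.1.** *As $\epsilon\to0$, $\Gamma_{g_\epsilon}\to\Gamma_p$ and $\mathrm{Wh}_{g_\epsilon}$ converges. In the limit $\mathrm{Wh}_p$, the term $m=1$ vanishes, the term $m=2$ is a principal value, and the other terms converge absolutely.*

*Proof.* We have $|g_\epsilon|\le P:=\mathbf 1_{|z|\le r_\chi}/|z|$, and $g_\epsilon\to p$ in $L^1$. Thus trees converge in $C^\infty$ on test fields. Since $N$ contains a factor $\gamma_1$, it is compactly supported on test fields.

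For $m=1$, we have $g_\epsilon(0)=0$. For $m=2$, rotational symmetry gives $\int g_\epsilon^2\,\varphi=\int g_\epsilon^2\,(\varphi-\varphi(0))$, and this integrand is bounded by a multiple of $P$. For $m\ge3$, note that $P\in L^1\cap L^{3/2}$. By Young's inequality $P*P\in L^3$, so the $m$-fold convolution of $P$ is bounded. Dominated convergence applies. ∎

Write $\Gamma_\chi=\Gamma_p$. For $L\in A\otimes\mathrm{Def}$ of degree $0$, define
$$I^L[\chi]=(I+\hbar\,\mathrm{Wh}_p+\hbar L)\circ\Gamma_\chi.$$
This is the limit of $\hbar\log e^{\hbar\partial_{g_\epsilon}}e^{(I+\hbar L)/\hbar}$, so it satisfies the flow equation. It is local, because a graph of order $m$ has at most $m$ edges, each of length at most $r_\chi$. It is invariant, because affine maps permute the cutoffs and preserve principal values. Passing to the limit in (4.1) also gives, for $\beta$-free $F$,
$$e^{\hbar\partial_{p'-p}}\big((F\circ\Gamma_\chi)\,e^{I^0[\chi]/\hbar}\big)=(F\circ\Gamma_{\chi'})\,e^{I^0[\chi']/\hbar}.\tag{4.2}$$

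*Remark.* The heat kernel propagator $(e^{-|z|^2/4T}-e^{-|z|^2/4\epsilon})/z$ is also a bounded radial function divided by $z$. The same proof applies to it, so $I^0$ is the pre-theory of [GGW].

**Lemma 4.2.** *Let $F[\chi]$ be a local, $\mathrm{Aff}(\mathbb C)$-invariant family of $\beta$-free functionals such that $F[\chi]e^{I^0[\chi]/\hbar}$ satisfies the flow equation. Then $F[\chi]=F\circ\Gamma_\chi$ for a unique $F\in A\otimes\mathrm{Def}$.*

*Proof.* By (4.2), $F=F[\chi]\circ\Gamma_\chi^{-1}$ does not depend on $\chi$. It is therefore invariant, and letting $r_\chi\to0$ shows that it is supported on the diagonal. ∎

### 4.2. The obstruction

**Lemma 4.3.** *There is an element $\Theta\in A\otimes\mathrm{Def}$ of degree $1$ such that, for all $L$,*
$$Q_\chi e^{I^L[\chi]/\hbar}=\big((\Theta+Q_{cl}L)\circ\Gamma_\chi\big)\,e^{I^L[\chi]/\hbar}.$$

*Proof.* We have $\Delta_{\chi_\epsilon}I=0$, since $K$ vanishes near $0$. By (3.1) and the classical master equation, the left side is the limit of
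$$e^{\hbar\partial_{g_\epsilon}}\Big[\big(\hbar^{-1}R_\epsilon+(d+s+\{I,-\}_{\chi_\epsilon})L\big)\,e^{(I+\hbar L)/\hbar}\Big],\qquad R_\epsilon=\tfrac12\big(\{I,I\}_{\chi_\epsilon}-\{I,I\}_0\big).$$
The second summand contributes $(Q_{cl}L)\circ\Gamma_\chi$, by (4.1).

The kernel $K$ of $\chi_\epsilon$ is an approximate identity, so every tree containing the vertex $R_\epsilon$ tends to zero. This accounts for all terms in $\hbar^{-1}$. It also accounts for the remaining terms that involve $L$: the vertex $L$ has no $\beta$ leg, so a connected graph containing it is a tree.

What is left is independent of $L$. Setting $L=0$ shows that it equals
$$\Theta[\chi]=\big(d+s+\{I\circ\Gamma_\chi,-\}_\chi\big)(\mathrm{Wh}_p\circ\Gamma_\chi)+\Delta_\chi(I\circ\Gamma_\chi).\tag{4.3}$$
This family is $\beta$-free, local and invariant. By (3.1), it satisfies the flow hypothesis of Lemma 4.2, which produces $\Theta$. ∎

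**Proposition 4.4.** $\Theta=\frac12J(\tau(\omega,\omega))=4\pi^2J(\mathrm{ch}_2)$.

*Proof.* All our formulas commute with the map $C^*(W)\to A$, so we may take $A=C^*(W)$. The element $\Theta$ has degree $1$, and $\mathrm{Def}$ lies in degrees $-1$ and $0$. Hence $\Theta$ has terms of orders $1$ and $2$ only.

The order $1$ part of (4.3) is $\Delta_\chi I=0$. It follows that $\Theta$ equals the order $2$ part of (4.3). This part comes from the two-vertex wheel and the two-vertex tree.

The wheel is $-\frac12\iint p^2(z-w)\operatorname{tr}N(z)N(w)$. As a principal value $z^{-2}=-\partial(z^{-1})$, so
$$\bar\partial(p^2)=-\partial\delta-2pK.$$
Using $sN=-\bar\partial M$ and integrating by parts, we find that $s$ sends the wheel to
$$-\int\operatorname{tr}(N\,\partial M)+2\iint(pK)(z-w)\operatorname{tr}M(z)N(w).$$

The tree is $-\iint p(z-w)\,(\beta N-\beta_1M)(z)\,B(w)$. The operator $\Delta_\chi$ sends it to
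$$\iint(pK)(z-w)\operatorname{tr}\big(N(z)M(w)-M(z)N(w)\big).$$
Since $pK$ is odd, this cancels the second term above. Therefore
$$\Theta=-\int\operatorname{tr}(N\,\partial M)=\sum\omega^a\omega^b\int\operatorname{tr}(\partial_kD\xi_a\,\partial_lD\xi_b)\,\gamma_1^k\,\partial\gamma^l=\tfrac12J(\tau(\omega,\omega)).\qquad∎$$

### 4.3. The space of quantizations

Quantizations and trivializations form simplicial sets, whose simplices are the solutions over $A\otimes\Omega^*(\Delta^m)$. The order is still counted in $A$.

**Theorem 4.5.** *Over any base, $\alpha\mapsto I^{J(\alpha)}$ is an equivalence from the space of trivializations of $\mathrm{ch}_2$ to the space of invariant quantizations.*

*Proof.* Let $I'$ be an invariant quantization. It has scaling weight one, so it is the tree term plus $\hbar$ times a $\beta$-free term. Lemma 4.2, applied to $(I'-I^0)/\hbar$, shows that $I'=I^L$ for a unique $L$. By Lemma 4.3, invariant quantizations are thus the solutions of $Q_{cl}L=-\Theta$.

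By Proposition 4.4, the quasi-isomorphism $J$ carries equation (2.1) to this equation. The solution space of such a linear equation is empty if its right side is not exact. Otherwise its homotopy groups are the cohomology groups in the degree of the unknown and below. So $J$ induces an equivalence. ∎

Over $C^*(\widetilde W)$ the space of trivializations is nonempty, and by Lemma 1.1 it is contractible. This proves Theorem A except for the partition function.

## 5. Observables and descent

Fix a quantization $I'$. An *observable* is a family $O[\chi]$ of compactly supported functionals such that $O[\chi]e^{I'[\chi]/\hbar}$ satisfies the flow equation. Its differential is $Q_\chi O+\{I'[\chi],O\}_\chi$.

An observable is *supported in* an open set $S\subset\mathbb C$ if each component has all its arguments in a fixed compact subset of $S$ once $r_\chi$ is small. When $A$ consists of forms on a manifold, this is required locally uniformly on that manifold. Observables supported in disjoint opens are multiplied, component by component, by taking the ordinary product for small $r_\chi$. By [CG2, Chs. 7–8], these data form a factorization algebra.

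To descend from $\mathrm{Fr}_X$ to $X$ we take basic elements. At a positive scale the contraction by $x\in\mathfrak{gl}_n$ needs a correction. Let $h_x$ be the odd derivation with
$$h_x\gamma=-p*(x\gamma_1),\qquad h_x\beta=p*(\beta_1x),\qquad h_x\gamma_1=h_x\beta_1=0,$$
and put $C_x=\iota_x-h_x-I_x/\hbar$.

**Lemma 5.1.** *The operators $C_x$ commute with the flow, and*
$$C_xe^{I^L[\chi]/\hbar}=\big((\iota_xL)\circ\Gamma_\chi\big)\,e^{I^L[\chi]/\hbar},\qquad[Q_\chi,C_x]=[d,\iota_x]+\mathcal L_x.$$

*Proof.* The functional $I_x=\int(\beta_1x\gamma+\beta x\gamma_1)$ is linear in the even coordinates. So conjugation by $e^{\hbar\partial_g}$ adds to $I_x/\hbar$ the derivation $h_x$ built from $g$, and it fixes $h_x$. This proves the first claim. The first formula then follows by flowing the identity $\iota_xI=I_x$ and letting $\epsilon\to0$.

For the second formula, $sI_x=\Delta_\chi I_x=0$. Next, $[\Delta_\chi,h_x]=0$ because $p*K$ is odd. Finally, $[s,h_x]+\{I_x,-\}_\chi=-\mathcal L_x$ on each coordinate, because $\bar\partial p+K=\delta$. ∎

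A quantization *on $X$* is a $GL_n$-invariant quantization over $\Omega^*(\mathrm{Fr}_X)$ whose exponential is killed by every $C_x$. By Lemma 5.1, this means that $L$ is basic. The proof of Theorem 4.5, applied to basic forms, now gives **Theorem B(1)**.

Define $\mathrm{Obs}_{X,\alpha}$ to consist of the $GL_n$-invariant observables of $I^{J(\alpha)}$ that are killed by the derivations $\iota_x-h_x$. By Lemma 5.1 this condition is compatible with the flow, the differential and the products.

**Lemma 5.2.** *Pullback along a local frame $\phi:U\to\mathrm{Fr}_X$ identifies $\mathrm{Obs}_{X,\alpha}|_U$ with the observables over the base $\Omega^*(U)$ with connection $\phi^*\widetilde\omega$.*

*Proof.* Let $\theta$ be the $\mathfrak{gl}_n$-part of $\omega$, and put $T=\exp(\sum\theta^ah_a)$. The $h_x$ anticommute, so $\iota_x-h_x=T\iota_xT^{-1}$. Thus at each scale $T$ identifies ordinary basic forms with basic elements in our sense, and $\phi^*$ is bijective on them. The bijection commutes with the flow, the differential and the products. It respects the support condition, since $T^{\pm1}$ moves arguments by at most $r_\chi$. ∎

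After conjugation by $T$, the complex $\mathrm{Obs}_{X,\alpha}$ consists of ordinary basic forms, with $\mathfrak{gl}_n$ acting strictly. This is the semi-strict descent of [GGW].

## 6. The partition function

Let $E=\mathbb C/\Lambda$ have area $v$, and put $E_{2m}=\sum_{\lambda\in\Lambda\setminus0}\lambda^{-2m}$. The Witten class is defined by
$$\log\mathrm{Wit}=\sum_{m\ge2}\frac{(2m-1)!}{(2\pi i)^{2m}}\,E_{2m}\,\mathrm{ch}_{2m}.$$

By translation invariance and locality, the theory descends to $E$. The *partition function* is the exponential of the one-loop interaction at infinite scale, restricted to harmonic fields. These are the constant fields. We identify functions of them with $\widehat\Omega^{-*}$ by setting $\gamma=t$ and $\gamma_1=dt/(4\pi v)$. (Another generator of $H^{0,1}(E)$ would rescale $m$-forms by the $m$th power of a constant.)

**Proposition 6.1.** *The one-loop interaction of $I^{J(\alpha)}$ on harmonic fields is $\log\mathrm{Wit}$ plus a constant multiple of $\nabla\alpha$.*

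*Proof.* At infinite scale, $p$ is replaced by the kernel $p_\infty$ that inverts $\bar\partial$ on functions of mean zero and kills constants. It is odd and differs from $p$ by a smooth function, so (4.1) and Lemma 4.1 still apply.

On constant fields $B$ is constant, so $\Gamma=\gamma$. Also $J(\alpha)=0$, because it contains $\partial\gamma$. Only the wheels remain, and in them $N=\mathrm{At}/(4\pi v)$ is a constant matrix.

The characters of $E$ are $\exp(\pi(\lambda\bar z-\bar\lambda z)/v)$ for $\lambda\in\Lambda$. For $\lambda\neq0$, convolution with $p_\infty$ has eigenvalue $v/(\pi\lambda)$ on this character. For $m\geq3$ the $m$-vertex wheel is therefore the absolutely convergent sum
$$\frac{(-1)^m}{m}\,(4\pi^2)^{-m}\sum_{\lambda\ne0}\lambda^{-m}\,\operatorname{tr}\mathrm{At}^m.$$
The odd terms vanish, and the even terms add up to $\log\mathrm{Wit}$. The two-vertex wheel is a finite constant times $\operatorname{tr}\mathrm{At}^2$, which equals $2\nabla\alpha$ by (2.1). ∎

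Taking $A=C^*(\widetilde W)$ completes the proof of **Theorem A**. On $\mathrm{Fr}_X$ all these terms are basic, and we obtain **Theorem B(3)**.

# Part III: From observables to vertex algebras

Let $\mathbb D$ be a disk centered at $0$, and let a subscript $\nu$ denote the weight $\nu$ part under rotation. The construction $\mathrm{Vert}$ of [CG1, Ch. 5] assigns to a factorization algebra $\mathcal F$ the state space $\bigoplus_\nu H^*(\mathcal F(\mathbb D)_\nu)$. To obtain $Y(u,z)v$, one translates $u$ by $z$, multiplies by $v$, and expands in weights. We compute these data directly. The vertex algebra axioms will follow from the answer.

## 7. Observables of the free theory

Let $\mathrm{Obs}_n$ denote the observables when $\widetilde\omega=0$. Observables have compact support, so we may flow them all the way to $\chi\equiv1$ by
$$O\mapsto e^{\hbar\partial_{1/z-p}}O[\chi].$$
Contraction with a smooth kernel does not enlarge supports. This map therefore identifies $\mathrm{Obs}_n(S)$ with the complex of functionals compactly supported in $S$, with differential $s$.

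The kernel $1/z-p$ vanishes near $0$ and equals $1/z$ outside the support of $\chi$. Hence for $u\in V$, the functional $u(z)$ is a closed observable that is the same at every scale. Moreover, the product of $u(z)$ and $v(0)$ is given by Wick's formula.

**Lemma 7.1.** *Restriction to holomorphic fields is a quasi-isomorphism $\mathrm{Obs}_n(\mathbb D)_\nu\to V_\nu[[\hbar]]$, also in smooth families. It carries the factorization product to $Y$.*

*Proof.* A continuous polynomial functional of weight $\nu$ on holomorphic fields involves only finitely many Taylor coefficients. So the restriction of an observable $O$ of weight $\nu$ is an element $u\in V_\nu[[\hbar]]$. Restriction is a cochain map, split by $u\mapsto u(0)$.

Suppose that $O$ is closed, and work with one component. Choose a radial $\psi\in C_c^\infty(\mathbb D)$ equal to $1$ on an open disk $\mathbb D'$ containing its support. Let $H$ be the operator on fields given by $(\gamma,\gamma_1)\mapsto(z^{-1}*\psi\gamma_1,0)$, and likewise for $\beta$. Then $\Pi=1-[\bar\partial,H]$ is homotopic to the identity, and so are its tensor powers. On $\mathbb D'$,
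$$\Pi(\gamma,\gamma_1)=\big(z^{-1}*(\gamma\,\bar\partial\psi),\,0\big)$$
is holomorphic. Thus $O\circ\Pi=u(0)\circ\Pi$, and $O$ is cohomologous to $u(0)$.

In a family, $\psi$ can be chosen locally constant in the parameters, and primitives are glued by a partition of unity. The claim about products was observed above. ∎

## 8. The action of symmetries on observables

Let $U$ be a manifold with a flat $\widetilde\omega\in\Omega^1(U)\otimes\widetilde W$. Let $\mathrm{Obs}_U$ be the observables of $I^{J(\alpha)}$ over $\Omega^*(U)$. Filter them by the subcomplexes $F^m$ of order at least $m$.

**Lemma 8.1.** *An observable defined modulo $F^m$ and supported in $\mathbb D$ extends to an observable supported in $\mathbb D$, of the same weight. Consequently $F^m/F^{m+1}=\Omega^m(U;\mathrm{Obs}_n(\mathbb D))$.*

*Proof.* By a partition of unity we may work locally on $U$. Consider a missing component, of order $m'$ and proportional to $\hbar^i$. Under the flow it changes by a finite sum of graphs. Each graph contains an interaction vertex or a loop, so it involves only components with smaller $m'+i$. By induction these are already defined.

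Choose $\chi_0$ so small that, for the flow from $\chi_0$ to any cutoff of smaller radius, these finitely many graphs are supported in a fixed compact subset of $\mathbb D$. Set the new component equal to zero at $\chi_0$, and define it at other scales by the flow. The semigroup law gives the flow equation between any two scales. Since the cutoffs are radial, the construction preserves weights. ∎

By Lemmas 7.1 and 8.1, the spectral sequence of $\mathrm{Obs}_U(\mathbb D)_\nu$ has first page $\Omega^*(U;V_\nu[[\hbar]])$, concentrated in one row.

**Proposition 8.2** (Ward identity). *The differential on this page is $d+\rho(\widetilde\omega)$.*

*Proof.* Write the first-order interaction as $I'=I+\hbar J(\alpha)=\sum\widetilde\omega^a\int j_a^{(1)}$, where each $j_a$ is a current $j_\xi$ or $\hbar j_\eta$. Since self-contractions vanish, this is also the first-order part of the effective interaction at every scale.

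Let $u\in\Omega^m(U;V_\nu[[\hbar]])$, and fix a cutoff $\chi$ supported in $\mathbb D$. Setting $O[\chi]=u(0)$ defines an observable modulo $F^{m+2}$. It is supported in $\mathbb D$, because flowing to a smaller scale attaches one vertex within distance $r_\chi$ of $0$. We have $sO=\Delta_\chi O=0$, so its differential at scale $\chi$ is $dO+\{I',O\}_\chi$.

Choose a radial $f\in C_c^\infty(\mathbb D)$ equal to $1$ near the closed disk of radius $r_\chi$. Put $I_f=\sum\widetilde\omega^a\int fj_a^{(1)}$. Then $\{I',O\}_\chi=\{I_f,O\}_\chi$ and $\Delta_\chi I_f=0$, so
$$(s+\hbar\Delta_\chi)(I_fO)=(sI_f)\,O+\hbar\{I',O\}_\chi,\qquad sI_f=\sum\widetilde\omega^a\int(\bar\partial f)\,j_a.$$

The functional $sI_f$ is supported at distance greater than $r_\chi$ from $0$. So $(sI_f)O$ is a factorization product in the free theory. By Lemma 7.1, the class of $\hbar\{I',O\}_\chi$ is
$$\sum\widetilde\omega^a\int(-\bar\partial f)(z)\,Y(j_a,z)u.$$
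The integral $\int(-\bar\partial f)\,z^{-l-1}$ equals $1$ for $l=0$, and it vanishes for other $l$ by rotational symmetry. The class is therefore $\sum\widetilde\omega^a(j_a)_{(0)}u=\hbar\rho(\widetilde\omega)u$. Dividing by $\hbar$ finishes the proof. ∎

The action of $\widetilde W$ on $\mathrm{Vert}(\mathrm{Obs}_n)$ is by definition the first-order term of the equivariant differential. So Proposition 8.2 says in particular that the isomorphism of Lemma 7.1 is $(\widetilde W,GL_n)$-equivariant.

## 9. The main result

*Proof of Theorem B(2).* Choose a frame over $U\subset X$. The filtration by order is finite, so Lemma 5.2 and Proposition 8.2 give
$$H^*\big(\mathrm{Obs}_{X,\alpha}|_U(\mathbb D)_\nu\big)\cong H^*\big(\Omega^*(U;V_\nu[[\hbar]]),\ d+\rho(\widetilde\omega)\big).\tag{9.1}$$

Filter $V_\nu$ first by the number of $\beta$'s and then by the number of differentiated $\gamma$'s. This is a finite filtration by $\widetilde W$-submodules, and its quotients are modules of tensor fields. By §2, the right side of (9.1) sheafifies to zero in positive degrees. In degree zero it consists of the flat sections.

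In degree zero, the isomorphism (9.1) takes the zero-form part of an observable and restricts it to holomorphic fields. This description is $GL_n$-equivariant, so the local isomorphisms glue. Taking the zero-form part commutes with translations, rotations and factorization products. By Lemma 7.1, the operation $Y$ on $\mathrm{Vert}(\mathrm{Obs}_{X,\alpha})$ is therefore the pointwise vertex operator on flat sections. Hence $\mathrm{Vert}(\mathrm{Obs}_{X,\alpha})$ is a sheaf of vertex algebras.

All the maps preserve scaling weight, and an element of fixed scaling weight is polynomial in $\hbar$. Keeping finite sums of such elements and setting $\hbar=1$, we obtain
$$\Phi:\mathrm{CDO}_{X,\alpha}\xrightarrow{\ \cong\ }\mathrm{Vert}(\mathrm{Obs}_{X,\alpha})\big|_{\hbar=1}.$$

It remains to prove naturality. A morphism of trivializations is a section $\eta$ of the bundle with fiber $\widehat\Omega^2_{cl}$ such that $\alpha'=\alpha+\nabla\eta$. The corresponding homotopy of quantizations is given by the trivialization $\alpha+\nabla(\sigma\eta)$ on $X\times[0,1]$, where $\sigma$ is the coordinate on the interval.

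The isomorphism (9.1) holds over $X\times[0,1]$ and commutes with restriction to the two ends. So the homotopy acts on vertex algebras by parallel transport along the interval, which is $e^{-\rho(\eta)}$. This is the isomorphism $\mathrm{CDO}_{X,\alpha}\to\mathrm{CDO}_{X,\alpha'}$ attached to $\eta$. ∎

## 10. Discussion of earlier work

The theorems, and the plan of quantizing on the formal disk and descending, are those of [GGW]. The one-loop structure of the theory, the answer in Proposition 3.2, and the Fourier computation in §6 are due to Costello [C2]. The proof of Proposition 3.2 given here replaces his $D$-module computation by a count of monomials.

Lemmas 4.2 and 8.1 are special cases of general arguments in [C1] and [CG2]. The description of the free theory by the Cauchy kernel comes from [CG1]. The cutoff argument in Proposition 8.2 is the usual Ward identity, a version of which appears in Part III of [GGW]. Here it needs no smearing or renormalization of the currents. A correction of the same kind as $h_x$ occurs in the master equation of Li and Li [LL].

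The two-point computation in Proposition 4.4 is the classical two-dimensional chiral anomaly [PW], which Nekrasov [Nek] applied to this model. Williams [Wil] showed by heat kernel estimates that the one-loop anomaly of a holomorphic theory on $\mathbb C^d$ comes from wheels with $d+1$ vertices. In our setting that reduction follows from the length of the complex $\mathrm{Def}$.

Li [Li] proved that the master equation for chiral deformations is equivalent to a Maurer–Cartan equation in the vertex algebra. This gives another route to existence, at the cost of an analysis of all Feynman graphs. Principal values in holomorphic theories are developed by Li and Zhou [LZ] and by Wang and Yan [WY]. Gui and Li [GL] use the integrals of [LZ] to recover the formal Witten class. Those results are more general than anything proved here, but for the curved $\beta\gamma$ system Lemma 4.1 is the only convergence statement needed.
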